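\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The mean square bound on Eisenstein series]{A short proof of the mean square bound on Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kelmer, Kontorovich and Lutsko that the Eisenstein series of the modular surface has second moment $O(T\log^4T)$ in the spectral parameter, uniformly on compact sets. Comparing the areas of lattice triangles replaces the Eskin--Margulis--Mozes estimates, and Plancherel's theorem replaces the approximate functional equation.
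\end{abstract}

\maketitle

\section{Introduction}

The sup-norm problem asks how large a Laplace eigenfunction can be in terms of its eigenvalue. On a compact part of an arithmetic hyperbolic surface, Hecke eigenfunctions are expected to grow more slowly than any power of the eigenvalue \cite{IS}. For the modular surface, the eigenfunctions in the continuous spectrum are obtained by continuing the Eisenstein series
$$
E(z,s)=\frac12\sum_{\gcd(c,d)=1}\frac{y^s}{|cz+d|^{2s}}
\qquad (z\in\bH,\ y=\Im z,\ \Re s>1)
$$
to the line $s=\frac12+it$. The expected bound is then $|t|^\varepsilon$ as $|t|\to\infty$. Young \cite{Young} proved the bound $|t|^{3/8+\varepsilon}$, and Blomer \cite{Blomer} improved it to $|t|^{1/3+\varepsilon}$.

To measure the size on average over $t$, let $\nu_2$ be the infimum of those $\nu>0$ for which $\int_{-T}^T|E(z,\frac12+it)|^2dt\ll T^{1+2\nu}$ holds for $T\ge 1$, locally uniformly in $z$. The pre-trace formula gives $\nu_2\le\frac12$.

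\subsection{The theorem for $\SL_2(\Z)$}\

Kelmer, Kontorovich and Lutsko \cite{KKL} showed that the expected bound does hold on average. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
Let $\Omega\subset\SL_2(\Z)\backslash\bH$ be compact. There is a constant $c=c(\Omega)$ such that
$$
\int_{-T}^{T}|E(z,\tfrac12+it)|^2\,dt\ \le\ c\,T\log^4(2T)
$$
whenever $z\in\Omega$ and $T\ge1$. In particular, $\nu_2=0$.
\end{thm}

We write $\log(2T)$ where \cite{KKL} has $\log T$ only so that the right side does not vanish at $T=1$.

\begin{rem}
The proof in \cite{KKL} rests on two substantial results. One is the Eskin--Margulis--Mozes bound \cite[Theorem 3.3]{EMM} for averages of a height function on $\SL_4(\R)/\SL_4(\Z)$. The other is the approximate functional equation of Savastru and Varbanets \cite{SV}. Bajpai and Holm \cite{BH} have recently treated prime level, with a smaller power of the logarithm, at points $z$ satisfying a Diophantine condition. They too combine an approximate functional equation with work of Eskin, Margulis and Mozes.

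The proof below needs neither ingredient. Beyond basic analysis, it uses Poisson summation for a Gaussian and the classical lower bound for $|\zeta(1+it)|$, on both of which the original proof also depends.\footnote{We quote \cite{KKL} from its arXiv version. An erratum, which we have not seen, is cited in \cite{BH}. No result of \cite{KKL} is used here.}
\end{rem}

\subsection{The mean square of the Epstein zeta function}\

Throughout, $\Lambda\subset\C$ is a lattice of covolume one, and $r>0$ is a lower bound for the lengths of its nonzero vectors. Its Epstein zeta function is the continuation of
$$
Z_\Lambda(s)=\sum_{v\in\Lambda\setminus0}|v|^{-2s}\qquad(\Re s>1).
$$
As in \cite{KKL}, Theorem \ref{thm:main} is deduced from the following estimate.

\begin{thm}\label{thm:Epstein}
For all $T\ge1$,
$$
\int_{-T}^{T}|Z_\Lambda(\tfrac12+it)|^2\,dt\ \ll_r\ T\log^2(2T).
$$
\end{thm}

Every positive definite binary form is a multiple of the squared length on such a lattice, so this is the bound of \cite{KKL} for binary forms, with the same uniformity. We prove it by applying Plancherel's theorem to the theta function of $\Lambda$ on a ray close to the imaginary axis. This device is classical for the moments of the Riemann zeta function; see \cite[\S\S7.12--7.16]{Tit}.

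\subsection{Values of the inner product at lattice points}\

As in \cite{KKL}, expanding the square leads to pairs $u,v\in\Lambda$ of nearly equal length. Write $\ip ab=\Re(a\bar b)$. Since $|u|^2-|v|^2=\ip{u+v}{u-v}$, it is enough to count nearly orthogonal pairs. Put
$$
N(X,B)=\#\{(a,b)\in\Lambda^2:\ 0<|a|^2+|b|^2\le X,\ \ |\ip ab|\le B\}.
$$

\begin{thm}\label{thm:count}
For all $X,B>0$,
$$
N(X,B)\ \ll_r\ XB+X\log(2+X).
$$
\end{thm}

For fixed $a$, the vector $b$ lies in a thin rectangle. The area of this rectangle controls the number of primitive vectors in it, but not the number of their multiples. We avoid this difficulty by using the symmetry between $a$ and $b$: we always fix the vector that is more divisible in $\Lambda$. The logarithm then appears as the average of a greatest common divisor.

\begin{rem}
For large $X$ and $B$, the bound $O(XB\log X)$ is derived from \cite{EMM} in \cite{KKL}, for every form of signature $(2,2)$. Wigman \cite[Proposition 3.1]{Wig} had earlier bounded close pairs of lattice points by the same route. Our argument is specific to the form $\ip ab$, which is all that Theorem \ref{thm:main} requires.

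Its separate ingredients are familiar. The variables $u\pm v$ are standard for squares of theta series (see for example \cite{BGHM}). Bourgain and Rudnick \cite[Lemma 5]{BR} extract the greatest common divisor of $u-v$ to count pairs of equal length in $\Z^2$. Lemma \ref{lem:prim} below is a well-known fact, a version of which appears in \cite{HB}.
\end{rem}

\subsection*{Outline}
Theorems \ref{thm:count}, \ref{thm:Epstein} and \ref{thm:main} are proved in Sections \ref{sec:count}, \ref{sec:Epstein} and \ref{sec:Eis}, respectively.

\subsection*{Notation}
Unless stated otherwise, implied constants from now on depend only on $r$. A nonzero lattice vector is \emph{primitive} if it is not $k$ times a lattice vector for any integer $k\ge2$. A \emph{dyadic} number is one of the form $2^j$ with $j\in\Z$.

\section{Counting estimate}\label{sec:count}

We begin with the primitive vectors.

\begin{lem}\label{lem:prim}
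Let $L\subset\C$ be a lattice of covolume $D$. A rectangle $K$ centered at the origin contains at most $2+2\area(K)/D$ primitive vectors of $L$.
\end{lem}

\begin{proof}
Suppose that there are $n>2$ of them, and order them cyclically by argument. They lie on distinct rays and form at least two opposite pairs, so the angle from each to the next is strictly between $0$ and $\pi$. Any two consecutive ones therefore form, with the origin, a lattice triangle of area at least $D/2$. These $n$ triangles lie in $K$ and have disjoint interiors. Hence $nD/2\le\area(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $A=\sqrt X$. For $a\in\Lambda\setminus0$ let $g(a)$ be the largest integer $k$ with $a\in k\Lambda$, and set $g(0)=0$. By symmetry, at the cost of a factor $2$ we may count only the pairs with $g(b)\le g(a)$. For these, $0<|a|\le A$.

Fix such an $a$. The component of $b$ along $a$ has size at most $B/|a|$, and the perpendicular component has size at most $A$. So $b$ lies in a rectangle of area $4AB/|a|$ centered at the origin. The vectors with $g(b)=\ell\ge1$ are the primitive vectors of the lattice $\ell\Lambda$, which has covolume $\ell^2$. By Lemma \ref{lem:prim}, the number of choices for $b$, including $b=0$, is at most
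\begin{equation}\label{eq:fixed}
1+\sum_{\ell=1}^{g(a)}\Big(2+\frac{8AB}{\ell^2|a|}\Big)\ \le\ 3g(a)+\frac{16AB}{|a|}.
\end{equation}

It remains to sum over $a$. For every $R>0$ there are at most $9R^2/r^2$ nonzero vectors in $\Lambda$ of length at most $R$. Indeed, there are none if $R<r$, and otherwise the disjoint open discs of radius $r/2$ around them fit in a disc of radius $3R/2$. In particular, $O(A^2/k^2)$ of our vectors $a$ have $g(a)=k$. Thus
\begin{align*}
\sum_{0<|a|\le A}g(a)&\ \ll\ \sum_{1\le k\le A/r}k\cdot\frac{A^2}{k^2}\ \ll\ X\log(2+X),\\
\sum_{0<|a|\le A}\frac1{|a|}&\ \ll\ \sum_{j\ge0}\frac{2^{j}}{A}\cdot\frac{A^2}{4^j}\ \ll\ A,
\end{align*}
where the second sum was split into the ranges $2^{-j-1}A<|a|\le2^{-j}A$. Together with \eqref{eq:fixed}, these bounds prove the theorem.
\end{proof}

\section{Bounds on the Epstein zeta function}\label{sec:Epstein}

\subsection{An identity for the mean square}

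For $\Re w>0$ let
$$
\theta(w)=\sum_{v\in\Lambda}e^{-\pi w|v|^2},
\qquad
f(w)=\theta(w)-1-\frac1w.
$$
The dual lattice of $\Lambda$ is its rotation $i\Lambda$, so Poisson summation gives
\begin{equation}\label{eq:Poisson}
\theta(1/w)=w\,\theta(w),\qquad\text{and hence}\qquad f(1/w)=wf(w).
\end{equation}
For $\Re s>1$ we have $\pi^{-s}\Gamma(s)Z_\Lambda(s)=\int_0^\infty(\theta(x)-1)x^{s-1}dx$. Applying \eqref{eq:Poisson} to the range $x<1$ gives the usual formula for the continuation,
\begin{equation}\label{eq:Riemann}
\pi^{-s}\Gamma(s)Z_\Lambda(s)=\int_1^\infty(\theta(x)-1)(x^{s-1}+x^{-s})\,dx-\frac1{1-s}-\frac1s .
\end{equation}

\begin{lem}\label{lem:Plancherel}
Let $0<\phi<\pi/2$ and $\omega=e^{i\phi}$. Then
$$
\int_{-\infty}^\infty|Z_\Lambda(\tfrac12+it)|^2\,\frac{e^{2\phi t}}{\cosh\pi t}\,dt
\ =\ 4\pi\int_1^\infty|f(\omega x)|^2\,dx .
$$
\end{lem}

\begin{proof}
In the sector $|\arg w|\le\phi$, the function $\theta(w)-1$ decays exponentially at infinity. By \eqref{eq:Poisson}, it follows that $f(w)\ll_{\phi,\Lambda}\min(1,|w|^{-1})$ in this sector. We need this bound only for convergence.

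Let $s=\frac12+it$. Since $\frac1{1-s}+\frac1s=\int_1^\infty x^{-1}(x^{s-1}+x^{-s})dx$, equations \eqref{eq:Riemann} and \eqref{eq:Poisson} give
$$
\pi^{-s}\Gamma(s)Z_\Lambda(s)=\int_1^\infty f(x)(x^{s-1}+x^{-s})\,dx=\int_0^\infty f(x)x^{s-1}\,dx .
$$
The bound on $f$ allows us to turn the path of integration through the angle $\phi$, so
$$
e^{-i\phi s}\pi^{-s}\Gamma(s)Z_\Lambda(s)=\int_0^\infty f(\omega x)x^{s-1}\,dx .
$$
As $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, the squared modulus of the left side is the first integrand in the lemma. By Plancherel's theorem in the variable $\log x$, its integral over $t$ equals $2\pi\int_0^\infty|f(\omega x)|^2dx$. Finally, \eqref{eq:Poisson} and $f(\bar w)=\overline{f(w)}$ give $|f(\omega/x)|=x|f(\omega x)|$, so the ranges $x<1$ and $x>1$ contribute equally.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Epstein}}

Take $\phi=\frac\pi2-\frac1T$. The weight $e^{2\phi t}/\cosh\pi t$ is then at least $e^{-2}$ on $[0,T]$. Also $|Z_\Lambda(\frac12+it)|$ is even in $t$, and $|f(\omega x)|\le|\theta(\omega x)-1|+1/x$. Lemma \ref{lem:Plancherel} therefore gives
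\begin{equation}\label{eq:I}
\int_{-T}^T|Z_\Lambda(\tfrac12+it)|^2\,dt\ \ll\ 1+I,
\qquad
I=\int_1^\infty|\theta(\omega x)-1|^2\,dx .
\end{equation}
By absolute convergence we may expand the square and integrate term by term:
$$
I=\sum_{u,v\in\Lambda\setminus0}\frac{e^{-\lambda}}{\lambda},
\qquad\text{where}\quad
\lambda=\pi\big(\omega|u|^2+\bar\omega|v|^2\big).
$$
Put $a=u+v$, $b=u-v$ and $\rho=|a|^2+|b|^2=2(|u|^2+|v|^2)$. Since $\omega=\sin\frac1T+i\cos\frac1T$ and $T\ge1$, we have
$$
\Re\lambda=\frac\pi2\sin\Big(\frac1T\Big)\rho\ \ge\ \frac\rho T,
\qquad
|\Im\lambda|=\pi\cos\Big(\frac1T\Big)|\ip ab|\ \ge\ |\ip ab| .
$$
The map $(u,v)\mapsto(a,b)$ is injective, so
$$
I\ \le\sum_{(a,b)\in\Lambda^2\setminus0}\frac{e^{-\rho/T}}{M},
\qquad\text{where}\quad
M=\max\Big(\frac\rho T,\ |\ip ab|\Big).
$$

Group the terms according to the dyadic numbers $X,B$ with $X/2<\rho\le X$ and $B/2<M\le B$. Each group has at most $N(X,B)$ terms. Since $\rho\ge r^2$ and $\rho/T\le M\le\rho$, only $X\ge r^2$ and $X/(2T)<B\le X$ occur. For each $X$ there are $O(\log(2T))$ such values of $B$, and the sum of $X/B$ over them is less than $4T$. By Theorem \ref{thm:count},
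\begin{align*}
I&\ \ll\ \sum_{\substack{X\ge r^2\\ \text{dyadic}}}e^{-X/(2T)}
\sum_{\substack{X/(2T)<B\le X\\ \text{dyadic}}}\Big(X+\frac XB\log(2+X)\Big)\\
&\ \ll\ \sum_{\substack{X\ge r^2\\ \text{dyadic}}}e^{-X/(2T)}\Big(X\log(2T)+T\log(2+X)\Big).
\end{align*}
There are $O(\log(2T))$ terms with $X\le T$, and each is $O(T\log(2T))$. For $X>T$ the expression in parentheses is $O(X\log(2T))$ and the exponential is $O(T^2/X^2)$, so these terms add up to $O(T\log(2T))$. Hence $I\ll T\log^2(2T)$, and the theorem follows from \eqref{eq:I}. \qed

\section{Bounds on Eisenstein series: Proof of Theorem \ref{thm:main}}\label{sec:Eis}

This last step is the same as in \cite{KKL}. The lattice $\Lambda_z=y^{-1/2}(\Z z+\Z)$ has covolume one. Writing each of its nonzero vectors as a positive multiple of a primitive one gives
$$
Z_{\Lambda_z}(s)=2\zeta(2s)E(z,s),
$$
first for $\Re s>1$ and then for all $s$ by continuation.

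For integers $(c,d)\ne(0,0)$ we have $|cz+d|\ge\min(y,1)$. The points of $\Omega$ have representatives with $Y^{-1}\le y\le Y$ for some $Y=Y(\Omega)$, so the single value $r=Y^{-1/2}$ serves for all the lattices $\Lambda_z$ with $z\in\Omega$. We also have the classical bound \cite[Theorem 6.7]{MV}
$$
\frac1{|\zeta(1+it)|}\ \ll\ \log(2+|t|)\qquad(t\in\R),
$$
with an absolute implied constant. Combining it with Theorem \ref{thm:Epstein}, we obtain
$$
\int_{-T}^T|E(z,\tfrac12+it)|^2\,dt
\ \ll\ \log^2(2T)\int_{-T}^T|Z_{\Lambda_z}(\tfrac12+it)|^2\,dt
\ \ll_\Omega\ T\log^4(2T)
$$
for all $z\in\Omega$ and $T\ge1$. \qed

\end{document}
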